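\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\setenumerate{label=\textup{(\alph*)}}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\uh}{\mathrm{uh}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathscr{H}}

\title{Purely Inseparable Maps in the Grothendieck Ring of Varieties:\\
A Conditional Answer to a Question of Nicaise and Sebag}
\author{Claude}
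\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nicaise and Sebag asked whether universally homeomorphic varieties in
characteristic $p>0$ have the same class in the Grothendieck ring of varieties.
Assuming resolution of singularities, Annala, Satriano and Sundbo found
surfaces over a perfect field for which this fails.

We do not settle the question unconditionally. We replace resolution of
singularities by a local hypothesis on the single equation $z^p=g$, and we
allow imperfect ground fields. Under this hypothesis, counting separable maps
to a product of curves extends to an additive invariant of all varieties. It
follows that the answer is negative already for points and for curves. Without
any hypothesis, we obtain the same conclusions in the Grothendieck group of
varieties of dimension at most three.

\medskip\noindent
2020 Mathematics Subject Classification: 14E18, 14G17, 14G22, 14E15

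\noindent
Keywords and Phrases: Grothendieck ring of varieties, universal homeomorphisms,
local uniformization, Berkovich spaces
\end{abstract}

\section{Introduction and statement of the problem}

By a variety over a field $k$ we mean a separated $k$-scheme of finite type.
The Grothendieck ring $K_0(\Var_k)$ is generated by the classes of varieties,
subject to the relations $[X]=[Z]+[X\setminus Z]$ for $Z\subset X$ closed. Let
$K_0^{\uh}(\Var_k)$ be its quotient by the relations $[Y]=[X]$, where
$Y\to X$ is a universal homeomorphism. In characteristic $0$ such a morphism is
a piecewise isomorphism, and the two rings agree. In characteristic $p>0$ this
argument breaks down, but neither point counts nor $\ell$-adic cohomology can
tell $X$ from $Y$.

\begin{Question}[Nicaise--Sebag {\cite[Question 1.2]{NS}}]\label{q}
Let $k$ be a field of characteristic $p>0$. Is
$K_0(\Var_k)\to K_0^{\uh}(\Var_k)$ an isomorphism?
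\end{Question}

The closest earlier result is due to Annala, Satriano and Sundbo \cite{ASS}.
They assume that every reduced $k$-variety admits a projective birational
morphism from a smooth one, which forces $k$ to be perfect. They deduce that
Hodge numbers factor through $K_0(\Var_k)$, and they exhibit universally
homeomorphic surfaces with different Hodge numbers.

Our answer to Question \ref{q} is conditional as well. Fix a perfect field
$k_0$ of characteristic $p$, for example $\F_p$, and consider the following
statement.

\begin{quote}
\textbf{(H)} Let $B\to V$ be a homomorphism of $k_0$-algebras, with $B$ smooth
and $V$ a henselian valuation ring. If the image of $g\in B$ is a $p$-th power
in $V$, then $B\to V$ factors through a smooth $k_0$-algebra in which $g$
becomes a $p$-th power.
\end{quote}

This statement follows from resolution of singularities over $k_0$, and also
from local uniformization. It is local, it concerns only the hypersurface
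$z^p=g$, and it does not restrict the dimension of the smooth algebra.
\emph{We do not prove} (H), \emph{so Question \ref{q} itself is not settled
here.}

Write $K_0^{\le3}(\Var_k)$ for the group defined like $K_0(\Var_k)$, but with
only varieties of dimension at most $3$ in the generators and relations. Call
$T$ a \emph{hyperbolic product} if it is a finite product of smooth, proper,
geometrically connected curves of genus at least $2$. The empty product
$\Spec k$ is allowed. Our main construction is the following.

\begin{Theorem}[see Theorem \ref{thm:measure}]\label{intro:measure}
Assume \textup{(H)}. Let $k$ be finitely generated over $k_0$ and let $T$ be a
hyperbolic product over $k$. There is a group homomorphism
$\mu_T:K_0(\Var_k)\to\Z$ which sends the class of a regular, proper, connected
variety $X$ to the number of $k$-embeddings $k(T)\to k(X)$ making $k(X)$
separable over $k(T)$.

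On $K_0^{\le3}(\Var_k)$ such a homomorphism exists without \textup{(H)}.
\end{Theorem}

In Section \ref{sec:points} we take $T=\Spec k$ and treat varieties of
dimension $0$.

\begin{Theorem}[see Theorem \ref{thm:points} and Corollary \ref{cor:points}]
Assume \textup{(H)}, and let $k$ be any extension of $k_0$. The classes
$[\Spec k']$ of the finite purely inseparable extensions $k'/k$ are linearly
independent in $K_0(\Var_k)$. If $k$ is imperfect, then $K_0(\Var_k)$ has
infinitely many idempotents and is not generated by smooth proper varieties.
\end{Theorem}

Section \ref{sec:curves} deals with Frobenius twists.

\begin{Theorem}[see Theorem \ref{thm:curves} and Corollary \ref{cor:kernel}]
Assume \textup{(H)}, and let $k$ be any extension of $k_0$. The classes of
pairwise non-isomorphic hyperbolic products are linearly independent in
$K_0(\Var_k)$, and the kernel of $K_0(\Var_k)\to K_0^{\uh}(\Var_k)$ has
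infinite rank.
\end{Theorem}

In particular, under (H) a smooth proper geometrically connected curve $C$ of
genus at least $2$ has the same class as its Frobenius twist $C^{(p)}$ only if
$C\cong C^{(p)}$. Hodge numbers cannot detect this. Both statements on linear
independence hold unconditionally in $K_0^{\le3}(\Var_k)$, for varieties of
dimension at most $3$.

In characteristic $0$, invariants such as $\mu_T$ come from the theorem of
Larsen and Lunts \cite{LL}, which rests on weak factorization. We obtain
$\mu_T$ in Section \ref{sec:sheaf} as the Euler characteristic of a sheaf of
$\Q$-vector spaces on the Berkovich space of $X$ over the trivially valued
field $k$. The use of these spaces in place of dual complexes, and the homotopy
in Proposition \ref{prop:regular}, go back to Berkovich \cite{Ber90} and
Thuillier \cite{Thu}. The passage from regular to singular varieties follows
Deligne's method of cohomological descent \cite{Del}. The covers it requires
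are produced in Section \ref{sec:covers} from (H) and Temkin's inseparable local
uniformization \cite{Tem}.

\section{Generalities on smooth covers}\label{sec:covers}

We use Temkin's theorem in the following form.

\begin{Theorem}[Temkin \cite{Tem}; see {\cite[\S4]{AD}}]\label{thm:temkin}
A perfect valuation ring containing $k_0$ is a filtered colimit of smooth
$k_0$-algebras.
\end{Theorem}

\begin{Definition}
A morphism of varieties $Y\to X$ is a \emph{cover} if $Y(V)\to X(V)$ is
surjective for every henselian valuation ring $V$ over the ground field.
\end{Definition}

\begin{Proposition}\label{prop:H}
The following are equivalent:
\begin{enumerate}
\item Hypothesis \textup{(H)} holds.
\item Every homomorphism from a finitely generated $k_0$-algebra to a henselian
valuation ring factors through a smooth $k_0$-algebra.
\item Every $k_0$-variety has a cover by a smooth affine $k_0$-variety.
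\end{enumerate}
\end{Proposition}

\begin{proof}
Clearly (c) implies (b). Applying (b) to $B[z]/(z^p-g)$ gives (a).

Assume (a), and let $A=k_0[x_1,\dots,x_n]/I\to V$ send $x_i$ to $v_i$. By
Theorem \ref{thm:temkin}, the map from $A$ to the perfection of $V$ factors
through a smooth algebra $B_0$. The image of $B_0$ lies in $V^{1/q}$ for some
power $q$ of $p$. Let $B$ be the ring $B_0$ on which $\lambda\in k_0$ acts by
$\lambda^{1/q}$. It is a smooth $k_0$-algebra, and composition with the $q$-th
power map gives a $k_0$-homomorphism $B\to V$. The images $b_i\in B$ of the
$x_i$ are sent to $v_i^q$. They satisfy $f^{(q)}(b)=0$ for $f\in I$, where
$f^{(q)}$ arises from $f$ by raising the coefficients to the $q$-th power.

After finitely many applications of (H) we obtain $B\to B'\to V$, with $B'$
smooth, and $c_i\in B'$ with $c_i^q=b_i$. As $V$ is reduced, $c_i$ maps to
$v_i$. As $B'$ is reduced and $f(c)^q=f^{(q)}(b)=0$, we have $f(c)=0$ for
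$f\in I$. Hence $A\to V$ factors through $B'$, which proves (b).

Assume (b). To prove (c) we may take $X$ affine, because valuation rings are
local. Let $\Sigma$ be a set of representatives for the smooth affine
$k_0$-varieties equipped with a morphism to $X$. If (c) fails, then for every
finite $S\subset\Sigma$ there are a henselian valuation ring $V_S$ and a point
of $X(V_S)$ which lifts to no member of $S$. Choose an ultrafilter on the set
of all $S$ which contains $\{S: Y\in S\}$ for each $Y\in\Sigma$. The
ultraproduct $V$ of the $V_S$ is a henselian valuation ring. By (b), the
resulting point of $X(V)$ lifts to some $Y\in\Sigma$. The existence of a lift
is the solvability of a finite system of polynomial equations. By \L o\'s's
theorem it holds for some $S$ containing $Y$, a contradiction.
\end{proof}

\begin{Corollary}\label{cor:cover}
Assume \textup{(H)}, and let $k$ be finitely generated over $k_0$. Then every
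$k$-variety has a cover by a regular $k$-variety.
\end{Corollary}

\begin{proof}
Write $X=\mathcal X\otimes_Rk$, where $R$ is a finitely generated $k_0$-algebra
with fraction field $k$ and $\mathcal X$ is separated and of finite type over
$R$. Let $\mathcal Y\to\mathcal X$ be a cover by a smooth $k_0$-variety. Then
$\mathcal Y\otimes_Rk$ is regular and covers $X$.
\end{proof}

\section{The sheaf of separable points}\label{sec:sheaf}

In this section $k$ is a field of characteristic $p$, equipped with the trivial
absolute value, and $T$ is a hyperbolic product over $k$. Hypothesis (H) is not
used before Theorem \ref{thm:measure}.

\begin{Definition}
Let $\kappa/k$ be a field extension. A point $f\in T(\kappa)$ is
\emph{separable} if it lies over the generic point of $T$ and $\kappa$ is
separable over $k(T)$. We write $\Phi(\kappa)$ for the quotient of the
$\Q$-vector space with basis $T(\kappa)$ by the span of the points which are
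not separable.
\end{Definition}

A point which is not separable stays so over every extension of $\kappa$. Hence
$\Phi$ is a functor.

\begin{Lemma}\label{lem:Phi}\leavevmode
\begin{enumerate}
\item If $\kappa'/\kappa$ is purely transcendental, then
$\Phi(\kappa)\to\Phi(\kappa')$ is an isomorphism.
\item If $Y$ is a smooth connected $k$-variety, then $T(Y)=T(k(Y))$.
\item If $\kappa/k$ is finitely generated, then $\Phi(\kappa)$ is finite
dimensional.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), note that $T(\kappa')=T(\kappa)$, since $T$ contains no rational curves
over any field, and that $\kappa'$ is separable over $k(T)$ if and only if
$\kappa$ is. Statement (b) follows from Weil's extension theorem, as $T$ embeds
in a torsor under an abelian variety.

For (c) we may assume that $T$ is a curve, since the components of a separable
point are separable. We may also assume that $\kappa/k$ is separable, as
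otherwise $\Phi(\kappa)=0$. Let $u_1,\dots,u_n$ be a separating transcendence
basis, and let $\kappa_i$ be the algebraic closure of $k(u_j:j\ne i)$ in
$\kappa$. If $f$ is separable, a nonzero rational $1$-form on $T$ pulls back to
a nonzero element of $\Omega^1_{\kappa/k}$, hence of
$\Omega^1_{\kappa/\kappa_i}$ for some $i$. Thus $f$ defines a nonconstant
separable map to $T_{\bar\kappa_i}$ from the smooth proper curve with function
field $\kappa\otimes_{\kappa_i}\bar\kappa_i$. There are finitely many such maps
by the theorem of de Franchis--Severi \cite{Sam}.
\end{proof}

\subsection{Construction of the sheaf}

By an analytic space we mean a good Berkovich space over a complete valued
extension of $k$. For a point $x$ of such a space $W$, let $\cH(x)$ be its
completed residue field, $\cH(x)^\circ$ the valuation ring of $\cH(x)$, and
$\kappa_x$ the residue field of $\cH(x)^\circ$. An analytic map $f$ from an open
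neighbourhood of $x$ to $T$ gives a point of $T(\cH(x))=T(\cH(x)^\circ)$. We
denote its reduction by $\tilde f(x)\in T(\kappa_x)$.

\begin{Definition}
For $U\subset W$ open, $\cF_W(U)$ is the space of families
$(s_x)\in\prod_{x\in U}\Phi(\kappa_x)$ which are locally $\Q$-linear
combinations of families $(\tilde f(x))_x$.
\end{Definition}

This is a sheaf, and a morphism $\pi:W'\to W$, possibly over an extension of
the ground field, induces a map $\pi^{-1}\cF_W\to\cF_{W'}$. We usually write
$\cF$ for $\cF_W$ and for its restrictions to subsets.

\begin{Lemma}\label{lem:stalk}
Evaluation at $x$ is an isomorphism $\cF_x\to\Phi(\kappa_x)$.
\end{Lemma}

\begin{proof}
The local ring $\mathcal O_{W,x}$ is henselian, and its residue field is a
henselian valued field which is dense in $\cH(x)$
\cite[2.1.5, 2.3.3, 2.4.3]{Ber93}. Since $T$ is smooth, every point of
$T(\kappa_x)$ therefore lifts to $T(\mathcal O_{W,x})$. This proves
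surjectivity.

For injectivity it suffices to show that, for analytic maps $f,g$ to $T$, the
conditions ``$\tilde f(y)=\tilde g(y)$'' and ``$\tilde f(y)$ is not separable''
are open in $y$. Under the reduction map of a proper variety, the preimage of a
closed subset is open. Applied to the diagonal of $T\times T$, this settles the
first condition. It also shows that the set of $y$ with $\tilde f(y)$ not
generic is open.

Suppose finally that $\tilde f(x)$ is generic but not separable. By MacLane's
criterion there are $a_1,\dots,a_m\in k(T)$ which are linearly independent over
$k(T)^p$ and become linearly dependent over $\kappa_x^p$. The functions
$f^*a_i$ are defined near $x$. Lifting a relation, we find
$c_1,\dots,c_m\in\mathcal O_{W,x}$ such that
\[
\Bigl|\sum_i c_i^p\,f^*a_i\Bigr|<\max_i|c_i|^p
\]
at $x$, hence at all $y$ near $x$. If $\tilde f(y)$ is generic, divide by the
largest $c_i^p$ and reduce. This gives a nontrivial relation among the $a_i$
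over $\kappa_y^p$, so $\tilde f(y)$ is not separable.
\end{proof}

In particular $\pi^{-1}\cF_W\to\cF_{W'}$ is an isomorphism whenever $\pi$
induces isomorphisms of completed residue fields. This applies to immersions,
to affinoid domains and to the inclusions of fibres.

\subsection{Regular varieties}

For a $k$-variety $X$, let $X^\beth\subset X^{\an}$ be the set of points $x$
such that $\Spec\cH(x)\to X$ extends to $\Spec\cH(x)^\circ$; see \cite{Thu}.
The image of the closed point is the \emph{centre} of $x$. The space $X^\beth$
is compact and Hausdorff, and it equals $X^{\an}$ if $X$ is proper. If
$X=\Spec A$, it is the affinoid space attached to $A$ with the trivial norm.

\begin{Proposition}\label{prop:regular}
Let $Y$ be a regular connected $k$-variety. Then
$H^0(Y^\beth,\cF)=\Phi(k(Y))$, and $H^i(Y^\beth,\cF)=0$ for $i>0$.
\end{Proposition}

\begin{proof}
If $\cF_y\neq0$, then $\kappa_y$ is separable over $k$, and so is the residue
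field of the centre of $y$. A regular point with separable residue field lies
in the smooth locus $Y_{\mathrm{sm}}$. Thus $\cF$ is supported on the closed
subset $Y_{\mathrm{sm}}^\beth$. If $Y_{\mathrm{sm}}$ is empty, then both $\cF$
and $\Phi(k(Y))$ vanish. So we may assume that $Y$ is smooth.

Let $\eta\in Y^\beth$ be the trivial absolute value on $k(Y)$, so that
$\cF_\eta=\Phi(k(Y))$. We show that $R\Gamma(Y^\beth,\cF)\to\cF_\eta$ is an
isomorphism. A finite covering of $Y$ by nonempty open sets induces a finite
closed covering of $Y^\beth$, all of whose members contain $\eta$. By
Mayer--Vietoris we may assume that $Y=\Spec A$ is \'etale over $\A^n_k$.

The coordinates define divided derivatives $\partial^{(I)}$ and a Taylor
homomorphism
\[
A\to A[[z_1,\dots,z_n]],\qquad a\mapsto\sum_I\partial^{(I)}(a)z^I .
\]
Put $W=Y^\beth$ and let $D$ be the open unit polydisc. As $A$ is trivially
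normed, this homomorphism defines an analytic map $m:W\times_kD\to W$. Let
$\sigma:W\times[0,1)\to W\times_kD$ be the continuous map sending $(y,r)$ to
the Gauss point of radius $r$ over $\cH(y)$. Then $h=m\circ\sigma$ is given by
\begin{equation}\label{eq:h}
|a|_{h(y,r)}=\max_I|\partial^{(I)}(a)|_y\,r^{|I|}.
\end{equation}
If $a\ne0$, its Taylor series is nonzero at every geometric point of $Y$. Hence
for some $N$ the $\partial^{(I)}(a)$ with $|I|\le N$ generate the unit ideal,
and only these terms matter in \eqref{eq:h}. So \eqref{eq:h} extends $h$ to a
continuous map $W\times[0,1]\to W$ with $h(y,0)=y$ and $h(y,1)=\eta$.

The field $\kappa_{\sigma(y,r)}$ is purely transcendental over $\kappa_y$. By
Lemmas \ref{lem:Phi}(a) and \ref{lem:stalk}, the map
$\pr^{-1}\cF_W\to\sigma^{-1}\cF_{W\times_kD}$ is an isomorphism, where $\pr$ is
the projection to $W$. Therefore $m$ induces a map of sheaves
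\[
\theta:h^{-1}\cF\to\pr^{-1}\cF
\]
on $W\times[0,1)$, which is the identity on $W\times\{0\}$. The sheaf
$\pr^{-1}\cF$ on $W\times[0,1]$ is the direct image of its restriction to
$W\times[0,1)$. Thus $\theta$ extends to $W\times[0,1]$ by adjunction. Consider
the composite
\[
H^i(W,\cF)\to H^i(W\times[0,1],h^{-1}\cF)\xrightarrow{\theta}
H^i(W\times[0,1],\pr^{-1}\cF)\cong H^i(W,\cF).
\]
The last isomorphism is given by restriction to $W\times\{r\}$, for any $r$.
Taking $r=0$, we see that the composite is the identity. Taking $r=1$, we see
that it factors through $H^i(\{\eta\},\cF_\eta)$. So the higher cohomology
vanishes and $H^0(W,\cF)\to\cF_\eta$ is injective. It is surjective by Lemma
\ref{lem:Phi}(b).
\end{proof}

\subsection{Descent and finiteness}

\begin{Proposition}\label{prop:descent}
Let $Y\to X$ be a cover of $k$-varieties, and let $Y_a$ be the $(a+1)$-fold
fibre product of $Y$ over $X$. There is a first quadrant spectral sequence
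\[
E_1^{a,b}=H^b(Y_a^\beth,\cF)\Longrightarrow H^{a+b}(X^\beth,\cF).
\]
\end{Proposition}

\begin{proof}
The $Y_a^\beth$ form a simplicial space with an augmentation $\pi_\bullet$ to
$X^\beth$, and the sheaves $\cF$ form a sheaf on it. By the formalism of
\cite[\S5]{Del} it is enough to show that $\cF\to R\pi_{\bullet*}\cF$ is an
isomorphism. We check this on the stalk at $x\in X^\beth$.

Put $V=\cH(x)^\circ$. For a separated $V$-scheme $\mathcal Z$ of finite type,
let $G^b(\mathcal Z)$ be the $b$-th cohomology of $\cF$ on the set of points of
$(\mathcal Z\otimes\cH(x))^{\an}$ having a centre on $\mathcal Z$. This is a
contravariant functor of $\mathcal Z$. We have $G^0(\Spec V)=\cF_x$ and
$G^b(\Spec V)=0$ for $b>0$. Put $\mathcal Z_a=Y_a\times_X\Spec V$. Proper base
change for compact Hausdorff spaces and Lemma \ref{lem:stalk} give
\[
(R^b\pi_{a*}\cF)_x=G^b(\mathcal Z_a).
\]
Since $V$ is henselian and $Y\to X$ is a cover, $\mathcal Z_0\to\Spec V$ has a
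section. Its \v Cech nerve $\mathcal Z_\bullet$ thus has an extra degeneracy,
and for every $b$ the complex
\[
0\to G^b(\Spec V)\to G^b(\mathcal Z_0)\to G^b(\mathcal Z_1)\to\cdots
\]
is exact. The claim now follows from the spectral sequence
$R^b\pi_{a*}\cF\Rightarrow R^{a+b}\pi_{\bullet*}\cF$.
\end{proof}

\begin{Theorem}\label{thm:measure}
Assume \textup{(H)}, and let $k$ be finitely generated over $k_0$. Then
$H^*_c(X^{\an},\cF)$ is finite dimensional for every $k$-variety $X$, and
\[
\mu_T(X)=\sum_i(-1)^i\dim H^i_c(X^{\an},\cF)
\]
defines a group homomorphism $K_0(\Var_k)\to\Z$. If $X$ is regular, proper and
connected, then $\mu_T(X)=\dim\Phi(k(X))$.

For varieties of dimension at most $3$ and the group $K_0^{\le3}(\Var_k)$, the
same holds over every field $k$ of characteristic $p$, without \textup{(H)}.
\end{Theorem}

\begin{proof}
For $Z\subset X$ closed with complement $U$, Lemma \ref{lem:stalk} yields a long
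exact sequence
\begin{equation}\label{eq:loc}
\cdots\to H^i_c(U^{\an},\cF)\to H^i_c(X^{\an},\cF)\to H^i_c(Z^{\an},\cF)\to\cdots .
\end{equation}
In view of this and of Proposition \ref{prop:regular}, only the finiteness has
to be proved.

We show by induction on $i$ that $H^i(X^\beth,\cF)$ is finite dimensional for
all $X$. Choose a regular cover $Y\to X$ by Corollary \ref{cor:cover}, and
apply Proposition \ref{prop:descent}. The term $E_1^{0,i}$ is finite
dimensional by Proposition \ref{prop:regular} and Lemma \ref{lem:Phi}(c). The
terms $E_1^{a,i-a}$ with $a>0$ are finite dimensional by the induction
hypothesis for $Y_a$. This completes the induction.

If $X$ is proper, the compact space $X^\beth=X^{\an}$ has topological dimension
at most $\dim X$ \cite[1.2.18]{Ber93}, so its cohomology vanishes in higher
degrees. This proves finiteness for proper $X$. The general case follows from
\eqref{eq:loc} and Nagata's compactification theorem.

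For the last assertion we argue by induction on $\dim X\le3$. By
\eqref{eq:loc} we may assume that $X$ is integral and replace it by any
birational model. By Cossart--Piltant \cite{CP}, an integral variety of
dimension at most $3$ over any field has a regular proper model. For this model
Proposition \ref{prop:regular} and Lemma \ref{lem:Phi}(c) apply.
\end{proof}

\begin{Remark}\label{rem:descend}
A relation in $K_0(\Var_k)$ involves finitely many varieties, immersions and
isomorphisms. For an arbitrary extension $k$ of $k_0$, it therefore comes from
a relation over a subfield which is finitely generated over $k_0$.
\end{Remark}

\section{Special case I: Purely inseparable points}\label{sec:points}

From now on $k$ is an arbitrary extension of $k_0$. We write $\mu$ for $\mu_T$
when $T$ is the empty product. For a finite extension $k'$ of the ground field,
$\mu(\Spec k')$ is $1$ if the extension is separable and $0$ otherwise.

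\begin{Theorem}\label{thm:points}
Let $k_1,\dots,k_m$ be distinct finite extensions of $k$ inside its perfect
closure. The classes $[\Spec k_i]$ are linearly independent in
$K_0^{\le3}(\Var_k)$. If \textup{(H)} holds, they are linearly independent in
$K_0(\Var_k)$.
\end{Theorem}

\begin{proof}
Suppose that $\sum n_j[\Spec k_j]=0$ is a nontrivial relation. By Remark
\ref{rem:descend} we may assume that $k$ is finitely generated over $k_0$.
Choose $k_i$ minimal under inclusion among the fields with nonzero coefficient,
and extend scalars to $k_i$. The reduction of $k_j\otimes_kk_i$ is the
compositum $k_jk_i$, which is separable over $k_i$ exactly when
$k_j\subset k_i$. Applying $\mu$ over $k_i$ gives $n_i=0$, a contradiction.
\end{proof}

\begin{Corollary}\label{cor:points}
Assume \textup{(H)}, and let $k$ be imperfect. Then $K_0(\Var_k)$ contains
infinitely many idempotents, and it is not generated by the classes of smooth
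proper varieties.
\end{Corollary}

\begin{proof}
If $k'/k$ is finite and purely inseparable, the reduction of $k'\otimes_kk'$ is
$k'$. Hence $[\Spec k']$ is idempotent, and the first claim follows from
Theorem \ref{thm:points}.

Suppose that $k'\ne k$ and that $[\Spec k']$ is a linear combination of classes
of smooth proper varieties. Again we may take $k$ finitely generated over
$k_0$. The analytification of a projective variety has the homotopy type of a
finite complex \cite[Ch.~14]{HL}. So $\nu(X)=\chi_c(X^{\an},\Q)$ is defined and
additive. If $X$ is smooth, proper and connected, then $\mu(X)=1$. Also
$\nu(X)=1$, by the homotopy \eqref{eq:h} and Mayer--Vietoris. Thus $\nu-\mu$
vanishes on all smooth proper varieties, whereas its value on $\Spec k'$ is
$1$.
\end{proof}

\section{Special case II: Frobenius twists}\label{sec:curves}

\begin{Theorem}\label{thm:curves}
Let $T_1,\dots,T_m$ be pairwise non-isomorphic hyperbolic products over $k$. If
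\textup{(H)} holds, their classes are linearly independent in $K_0(\Var_k)$. If
they have dimension at most $3$, their classes are linearly independent in
$K_0^{\le3}(\Var_k)$, without \textup{(H)}.
\end{Theorem}

\begin{proof}
Suppose that $\sum n_j[T_j]=0$ is a nontrivial relation. By Remark
\ref{rem:descend} we may assume that $k$ is finitely generated over $k_0$.
Write $T_j\ge T_i$ if there is a separable dominant morphism $T_j\to T_i$. By
Lemma \ref{lem:Phi}(b), this is equivalent to $\mu_{T_i}(T_j)>0$.

The separable dominant endomorphisms of $T_i$ form a finite monoid by Lemma
\ref{lem:Phi}(c). Dominant morphisms can be cancelled on the right, so this
monoid is a group. Consequently $T_i\ge T_j\ge T_i$ implies $T_i\cong T_j$, and
$\ge$ is a partial order. Choose $T_i$ maximal among the varieties with nonzero
coefficient. Applying $\mu_{T_i}$ gives $n_i\,\mu_{T_i}(T_i)=0$, a
contradiction.
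\end{proof}

A curve over $\F_p$ is isomorphic to its Frobenius twist. To obtain examples
over every field at once, we pass to surfaces.

\begin{Corollary}\label{cor:kernel}
Assume \textup{(H)}. Then the kernel of $K_0(\Var_k)\to K_0^{\uh}(\Var_k)$ has
infinite rank.
\end{Corollary}

\begin{proof}
Let $g\ge2$. The coarse moduli space of curves of genus $g$ over $\F_p$ has a
closed point of degree greater than $1$. Hence there is a curve $C$ of genus
$g$ over a finite field $\F_{p^r}$ which is not geometrically isomorphic to
$C^{(p)}$. Regard
\[
X_g=C\times_{\F_{p^r}}C\qquad\text{and}\qquad X'_g=C\times_{\F_{p^r}}C^{(p)}
\]
as varieties over $\F_p$. The relative Frobenius of the second factor is a
universal homeomorphism $X_g\to X_g'$. So
$\delta_g=[X_g\otimes_{\F_p}k]-[X'_g\otimes_{\F_p}k]$ lies in the kernel.

Over an algebraic closure of $k$, the class $\delta_g$ becomes
\[
\sum_{i\in\Z/r}[C_i\times C_i]-\sum_{i\in\Z/r}[C_i\times C_{i+1}],
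\]
where the $C_i$ are the successive Frobenius twists of $C$, and
$C_i\not\cong C_{i+1}$. A separable dominant morphism $C_j\times C_j\to C_i$
restricts to a nonconstant separable morphism on some horizontal or vertical
fibre. Since the genera agree, $C_j\cong C_i$ by the Hurwitz formula. It
follows that no $C_j\times C_j$ is isomorphic to any $C_i\times C_{i+1}$.
Products arising from different $g$ have different first Betti numbers. By
Theorem \ref{thm:curves}, the classes $\delta_g$ are linearly independent.
\end{proof}

\begin{Remark}
The same proof shows without (H) that the $\delta_g$ are linearly independent
in $K_0^{\le3}(\Var_k)$. Hypothesis (H) entered only through the finite
dimensionality of $H^*_c(X^{\an},\cF)$ for $\dim X\ge4$. Any other proof of this
finiteness would give an unconditional negative answer to Question \ref{q}.
\end{Remark}

\end{document}
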